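\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\mathcal F}}
\def\BB{{\mathcal B}}
\def\QQ{{\mathcal Q}}
\def\eps{\epsilon}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Integral tests for cover times of disks]
{Integral tests for cover times of disks \\ by planar random walks and Wiener sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n$ be the radius of the largest disk about the origin that a planar random walk has covered by time $n$. Hough and Peres proved a law of the iterated logarithm for $R_n$ in the case of simple random walk. We replace it by an exact integral test. A second test, for lower functions, gives a necessary and sufficient condition in a question of Erd\H{o}s and Taylor. Both tests hold for the Wiener sausage and, when expressed through the truncated Green function, for every irreducible recurrent random walk on $\Z^2$. No symmetry or moment assumption is needed. For every such walk with mean zero and finite variance, the upper envelope of $4(\log R_n)^2/\log n$ is $\log_3n+2\log_4n+\log_5n+\cdots$.
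\end{abstract}

\maketitle

\section{Introduction}

We determine all monotone upper and lower functions for the radius of the largest disk about the origin that is covered by a planar random walk. Let $S(n)$ be a random walk on $\Z^2$ with $S(0)=0$. Write $D(x,r)$ for the open disk and $D_r=D(0,r)\cap\Z^2$, and set
\[
T_r=\inf\{n: D_r\subset S[0,n]\},\qquad R_t=\sup\{r:T_r\le t\}.
\]
For a planar Brownian motion $\BB_t$ started at $0$, the Wiener sausage at time $t$ is the set of points within distance $1$ of $\BB[0,t]$. In that setting $T_r$ is the first time at which the sausage contains $D(0,r)$, and $R_t$ is defined as above. Let $\log_k$ be the $k$-fold iterated logarithm. For simple random walk and for the sausage, Hough and Peres \cite{HP} proved that
\begin{equation}\label{HP}
\limsup_{t\to\infty}\frac{(\log R_t)^2}{\log t\,\log_3t}=\frac14\quad\text{a.s.}
\end{equation}
Our first result is the complete form of this law. Throughout, ``i.o.'' means ``for arbitrarily large values of the parameter'', and
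\[
H(x)=(1+x)e^{-x}.
\]

\begin{theorem}\label{thm1}
Consider simple random walk or the Wiener sausage. Let $f\ge1$ be nondecreasing and unbounded, and put $g(t)=4(\log f(t))^2/\log t$.
\begin{itemize}
\item[(a)] $\P\{R_t\ge f(t)\text{ i.o.}\}$ is $0$ or $1$ according as $\displaystyle\int^\infty\frac{H(g(t))}{t\log t}\,dt$ converges or diverges.
\item[(b)] $\P\{R_t<f(t)\text{ i.o.}\}$ is $0$ or $1$ according as $\displaystyle\int^\infty\frac{g(t)}{t\log t}\,dt$ converges or diverges.
\end{itemize}
\end{theorem}

This is a special case of a theorem that holds for every recurrent walk. It is most simply stated for $T_r$. Define
\[
G(t)=\sum_{0\le k\le t}\P\{S(k)=0\}
\]
for a random walk, and $G(t)=1+\frac12\log^+t$ for the sausage.

\begin{theorem}\label{thm2}
Consider any irreducible recurrent random walk on $\Z^2$, or the Wiener sausage. Let $F\ge2$ be nondecreasing, and put
\[
g(r)=\frac{2\,G(r^2)\log r}{G(F(r))}.
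\]
\begin{itemize}
\item[(a)] $\P\{T_r\le F(r)\text{ i.o.}\}$ is $0$ or $1$ according as $\displaystyle\int^\infty\frac{H(g(r))}{r\log r}\,dr$ converges or diverges.
\item[(b)] $\P\{T_r>F(r)\text{ i.o.}\}$ is $0$ or $1$ according as $\displaystyle\int^\infty\frac{g(r)}{r\log r}\,dr$ converges or diverges.
\end{itemize}
\end{theorem}

The walk may be asymmetric, and it need not have any finite moment. The proof also gives the following.

\begin{corollary}\label{cor}
{\rm(i)} In the setting of Theorem \ref{thm2}, for every $y>0$,
\[
\lim_{r\to\infty}\P\Big\{\frac{G(T_r)}{2G(r^2)\log r}\le y\Big\}=e^{-1/y},
\qquad
\liminf_{r\to\infty}\frac{G(T_r)\log_3r}{2G(r^2)\log r}=1\quad\text{a.s.}
\]
{\rm(ii)} Consider any irreducible walk on $\Z^2$ with mean zero and finite variance, or the Wiener sausage. Let $k\ge5$ and $\lambda>0$. The event
\begin{equation}\label{orders}
\frac{4(\log R_t)^2}{\log t}\ \ge\ \log_3t+2\log_4t+\sum_{j=5}^{k-1}\log_jt+\lambda\log_kt\quad\text{i.o.}
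\end{equation}
has probability $1$ if $\lambda\le1$, and probability $0$ if $\lambda>1$.
\end{corollary}

The problem goes back to Erd\H{o}s and Taylor \cite[p.~153]{ET}. They asked for which $F$ simple random walk almost surely covers the disk of radius $n$ within $F(n)$ steps for all large $n$. Theorem \ref{thm2}(b) answers this for nondecreasing $F$: the condition is
\[
\sum_n\frac{\log n}{n\log F(n)}<\infty .
\]
This is the easier of the two tests, since constant factors in $g$ do not affect it. Almost sure lower bounds for $R_n$ were obtained by Erd\H{o}s and R\'ev\'esz \cite{ER}; see \cite{Rbook} for later refinements. Meyre and Werner \cite{MW} proved \eqref{HP} for the sausage with an unidentified constant. For simple random walk, the limit law in Corollary \ref{cor}(i) is the Kesten--R\'ev\'esz conjecture, proved by Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} after work of Lawler \cite{L}. To our knowledge, \eqref{HP} has remained the most precise result on upper functions, and it has not been extended to other walks.

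The papers \cite{DPRZ,HP,L} count excursions between two circles whose radii depend on $r$. We count visits to the origin instead, so that a single clock serves all radii. Most of our work goes into the following estimate.

\begin{theorem}\label{thm3}
For every irreducible recurrent random walk on $\Z^2$, almost surely the number of visits to the origin before time $T_r$ is
\[
2\,G(r^2)\log r\,\Big(1+O\big(\sqrt{\log_2r/\log r}\,\big)\Big)\qquad\text{as }r\to\infty.
\]
\end{theorem}

This explains why \eqref{HP} has the same shape as the law of the iterated logarithm for visits to the origin in \cite{ET}. As in Darling \cite{Da}, the time of the $k$th return is essentially the longest of the first $k$ return times. The upper class test then follows from Klass's criterion for maxima \cite{K}.

For simple random walk and Brownian motion, finer asymptotics of cover times are known in related settings, including limit laws; see \cite{Abe,BK,CP,DRZ,LS,Zh}. We do not use these results, and we do not determine the exact order of the error in Theorem \ref{thm3}. Our upper bound on the number of visits uses the method of Matthews \cite{M}. For the lower bound we find a subset of the disk with the structure of a tree. The use of trees for planar covering comes from \cite{DPRZ}, and that of a few widely separated scales from \cite{Sch}. The branching description of local times on a tree is classical; see \cite{A}.

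Section 2 treats random walks, with the two main estimates proved at its end. Section 3 supplies the changes needed for the Wiener sausage.

\section{Asymptotic results for the random walk}

Fix an irreducible recurrent walk $S$. Positive constants $c,C$ depend only on its step distribution and may change from line to line. Let $X_t$ be the same walk run in continuous time with rate $1$ jumps, and put $p_t(x)=\P\{X_t=x\}$. Let $L_t=L(t)$ be the time spent by $X$ at $0$, let $\zeta_y$ be its hitting time of $y$, and let $T_r^*$ be its cover time of $D_r$. Then $T^*_r/T_r\to1$ almost surely.

Put $\Psi(\theta)=1-\E e^{i\theta\cdot S(1)}$, and let $d\theta$ be normalized Lebesgue measure on $\T=[-\pi,\pi]^2$. We use the following facts from \cite[\S\S7, 11, 12]{Sp}, which require no moment assumption. First,
\begin{equation}\label{basic}
\Re\Psi(\theta)\ge c|\theta|^2\ \text{ on }\T,\qquad \P\{S(k)=0\}\le \frac C{k+1}.
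\end{equation}
Second, the potential kernel
\[
a(x)=\sum_{k\ge0}\big(\P\{S(k)=0\}-\P\{S(k)=x\}\big)=\int_\T\frac{1-e^{-i\theta\cdot x}}{\Psi(\theta)}\,d\theta
\]
is finite and nonnegative, and
\begin{equation}\label{green}
\E^xL(\zeta_y)=a(y-x)+a(-y)-a(-x).
\end{equation}
If $\Pi_t$ is Poisson with mean $t$, then $\E L_t=\sum_k\P\{S(k)=0\}\P\{\Pi_t>k\}$. Hence \eqref{basic} gives, for $t,t'>0$,
\begin{equation}\label{slow}
|G(t)-G(t')|\le C\big(1+|\log (t/t')|\big),\qquad \E L_t=G(t)+O\big((1+t)^{-1/2}\big).
\end{equation}

The first of our two main estimates replaces the usual asymptotics of the potential kernel.

\begin{lemma}\label{kernel}
There is a nondecreasing function $A:[1,\infty)\to(0,\infty)$, with $A(u)/u$ nonincreasing, such that the following holds for large $u$. With $\delta(u)=A(u)(\log u)/u$:
\begin{itemize}
\item[(i)] $|G(e^{2u})-A(u)|\le C\delta(u)$;
\item[(ii)] $a(x)\le A(u)+C\delta(u)$ whenever $|x|\le3e^u$;
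\item[(iii)] $a(x)\ge A(u)-C\delta(u)$ for all $x\in\Z^2$ outside a union of at most $Cu^7$ disks of radius $e^u$.
\end{itemize}
\end{lemma}

Define $m(r)=2A(\log r)\log r$. By the two monotonicity properties of $A$, the function $m$ is locally Lipschitz, and
\begin{equation}\label{m}
c\log r\le m(r)\le C(\log r)^2,\qquad \frac1{r\log r}\le\frac{m'(r)}{m(r)}\le\frac2{r\log r}\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{cover}
For large $r$,
\[
\P\Big\{\Big|\frac{L(T_r^*)}{m(r)}-1\Big|>C\sqrt{\frac{\log_2r}{\log r}}\Big\}\le\frac2{(\log r)^2}.
\]
\end{lemma}

Apply the Borel--Cantelli lemma along $r=e^k$, and interpolate using monotonicity and \eqref{m}. Almost surely,
\begin{equation}\label{as}
L(T_r^*)=m(r)\Big(1+O\big(\sqrt{\log_2r/\log r}\,\big)\Big).
\end{equation}
The total duration of the first $k$ visits to $0$ is a sum of $k$ independent mean one exponentials, so it is almost surely $k+O(\sqrt{k\log k})$. Together with \eqref{m}, \eqref{as} and Lemma \ref{kernel}(i), this proves Theorem \ref{thm3}.

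We next reduce $T_r$ to a maximum of independent variables. Set
\[
\tau_k=\inf\{t:L_t>k\},\qquad\eta_k=G(\tau_k-\tau_{k-1}),\qquad M(u)=\max_{1\le k\le u}\eta_k .
\]
Also write $Z(u)=G(T_r)$, where $u=m(r)$.

\begin{lemma}\label{max}
The $\eta_k$ are i.i.d., and $\P\{\eta_1>y\}=y^{-1}+O(y^{-2}\log y)$ as $y\to\infty$. Almost surely, for all large $u$, we have $Z(u)>\sqrt u$ and
\begin{equation}\label{sandwich}
M(u-u^{4/5})-C\ \le\ Z(u)\ \le\ M(u+u^{4/5})+C\log u .
\end{equation}
\end{lemma}

\begin{proof}
The inverse of $L$ is a subordinator, so the $\eta_k$ are i.i.d. For the same reason, if $\mathbf e_\lambda$ is an independent exponential time of rate $\lambda$, then $L(\mathbf e_\lambda)$ is exponentially distributed. By \eqref{slow} its mean is $G(1/\lambda)+O(1)$.

Let $t$ be large, put $y=G(t)$, and take $\lambda=y^{3}/t$ or $\lambda=y^{-3}/t$. In both cases this mean is $y+O(\log y)$, so
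\[
\P\{\tau_1>\mathbf e_\lambda\}=\P\{L(\mathbf e_\lambda)\le1\}=y^{-1}+O(y^{-2}\log y).
\]
In the first case $\P\{\mathbf e_\lambda>t\}=e^{-y^3}$, and in the second $\P\{\mathbf e_\lambda\le t\}\le y^{-3}$. Hence $\P\{\tau_1>t\}=y^{-1}+O(y^{-2}\log y)$. Since $G$ increases to infinity with jumps of size at most $1$, the tail estimate for $\eta_1$ follows.

By \eqref{m} and \eqref{as}, almost surely $L(T_r^*)=u+o(u^{4/5})$. Thus eventually
\[
\tau_{\lfloor u-u^{4/5}\rfloor}\le T_r^*\le\tau_{\lfloor u+u^{4/5}\rfloor}.
\]
Now $\tau_k-\tau_0$ lies between the largest of its $k$ increments and $k$ times that increment. So \eqref{slow} gives \eqref{sandwich}. Finally, $\P\{M(k)\le k^{2/3}\}\le\exp(-ck^{1/3})$ for large $k$, so $Z(u)>\sqrt u$ eventually.
\end{proof}

\subsection{Establishing the test for upper functions}\label{sec:a}

Fix $F$ as in Theorem \ref{thm2}, and define the nondecreasing function $b(u)=G(F(r))$, where $u=m(r)$. By Lemma \ref{kernel}(i) and \eqref{m},
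\begin{equation}\label{gb}
g(r)=\frac u{b(u)}\big(1+O(u^{-1/3})\big),\qquad\frac{du}u\asymp\frac{dr}{r\log r}.
\end{equation}
The function $H$ is decreasing and $|H'|\le H$. Considering the cases $\kappa x\le1$ and $\kappa x>1$, we get
\begin{equation}\label{pert}
H((1-\kappa)x)\le eH(x)+C\kappa\qquad(x\ge0,\ 0<\kappa\le1/2).
\end{equation}
Therefore multiplying $x(u)$ by $1+O(u^{-c})$ does not affect the convergence of $\int^\infty H(x(u))\,du/u$, and the same holds for series. In particular, the integral in Theorem \ref{thm2}(a) converges if and only if
\[
I=\int^\infty H\Big(\frac u{b(u)}\Big)\frac{du}u<\infty .
\]
We show that almost surely $Z(u)>b(u)$ eventually if $I<\infty$, and $Z(u)<b(u)$ i.o.\ if $I=\infty$. This proves Theorem \ref{thm2}(a), and even gives $T_r<F(r)$ i.o.\ in the divergent case. Since $Z(u)>\sqrt u$ eventually, we may replace $b(u)$ by $\max(b(u),\sqrt u)$. This changes neither these events nor the convergence of $I$.

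We use the following theorem of Klass \cite{K}. Let $b_k$ be nondecreasing with $\P\{\eta_1>b_k\}\to0$, and put $g_k=k\P\{\eta_1>b_k\}$. If $g_k\to\infty$, then
\begin{equation}\label{klass}
\P\{M(k)\le b_k\text{ i.o.}\}=
\begin{cases}0&\text{if }\sum_kH(g_k)/k<\infty,\\ 1&\text{if }\sum_kH(g_k)/k=\infty.\end{cases}
\end{equation}
This remains true if $\liminf g_k<\infty$. In that case the series diverges, because $g_j\le2g_k$ for $k\le j\le2k$. The probability is at least $\limsup(1-g_k/k)^k>0$, so it equals $1$ by the Hewitt--Savage law.

For large $k$, let
\[
u_k^\pm=k\pm2k^{4/5},\qquad b_k^\pm=b(u_k^\pm)\pm\sqrt{b(u_k^\pm)} .
\]
Both sequences $b_k^\pm$ are eventually nondecreasing. By Lemma \ref{max} and the bound $b(u)\ge\sqrt u$,
\[
g_k^\pm:=k\P\{\eta_1>b_k^\pm\}=\frac{u_k^\pm}{b(u_k^\pm)}\big(1+O(k^{-1/5})\big).
\]
Moreover $u^\pm_{k+1}-u^\pm_k\to1$, and for $u\in[u_k^\pm,u_{k+1}^\pm]$,
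\[
\Big(1-\frac Ck\Big)\frac{u_{k+1}^\pm}{b(u_{k+1}^\pm)}\le\frac u{b(u)}\le\Big(1+\frac Ck\Big)\frac{u_k^\pm}{b(u_k^\pm)} .
\]
By \eqref{pert}, each of the two series $\sum H(g_k^\pm)/k$ converges if and only if $I<\infty$.

Suppose $I<\infty$. If $Z(u)\le b(u)$ for a large $u$, put $k=\lfloor u-u^{4/5}\rfloor$. Then $u\le u_k^+$, and \eqref{sandwich} gives $M(k)\le b(u)+C\le b_k^+$. By \eqref{klass}, this happens for only finitely many $k$.

Suppose $I=\infty$. By \eqref{klass}, $M(k)\le b_k^-$ infinitely often. For such a large $k$, take $u=u_k^-$. Then $u+u^{4/5}\le k$, and \eqref{sandwich} gives
\[
Z(u)\le b(u)-\sqrt{b(u)}+C\log u<b(u).
\]

\subsection{Establishing the test for lower functions}\label{sec:b}

Return to $b(u)=G(F(r))$. By \eqref{gb}, the integral in Theorem \ref{thm2}(b) converges if and only if $\int^\infty du/b(u)$ does.

Suppose it converges. Then $b(u)/u\to\infty$, and $\sum_k\P\{\eta_k>\frac12b(k/2)\}<\infty$. Hence almost surely $M(2u)\le\frac12b(u)$ for large $u$. By \eqref{sandwich} we get $Z(u)<b(u)$ eventually, so $T_r<F(r)$ eventually.

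Suppose it diverges. With the constant $C$ of \eqref{sandwich}, the independent events $\{\eta_k>b(2k)+C\}$ have a divergent sum of probabilities. Infinitely many of them occur, and then $Z(2k)>b(2k)$. Hence $T_r>F(r)$ i.o. This completes the proof of Theorem \ref{thm2} for random walks.

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor}}\label{sec:cor}

For Theorem \ref{thm1} we use only that $G(t)=c\log t+O(1)$ for $t\ge1$, which holds for simple random walk with $c=1/\pi$. In that case the function $g$ of Theorem \ref{thm2} is comparable to $4(\log r)^2/\log F(r)$. Where $F(r)\ge r$, their ratio is $1+O(1/\log r)$. Where $F(r)<r$, both are at least $c\log r$. By \eqref{pert}, we may therefore use $4(\log r)^2/\log F(r)$ in both tests.

Given $f$, let $F(r)=\sup\{t:f(t)\le r\}$. Since $R_t\ge r$ is equivalent to $T_r\le t$, we have
\begin{gather*}
\{T_r<F(r)\text{ i.o.}\}\subset\{R_t\ge f(t)\text{ i.o.}\}\subset\{T_r\le F(r)\text{ i.o.}\},\\
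\{R_t<f(t)\text{ i.o.}\}=\{T_r>F(r)\text{ i.o.}\}.
\end{gather*}
It remains to compare the integrals. Let $\Gamma$ be the graph $r=f(t)$ with its jumps filled in, written in the coordinates $x=4(\log r)^2$ and $y=\log t$. Up to a factor $2$, the integrals for (b) are $\int_\Gamma dx/y$ and $\int_\Gamma x\,dy/y^2$. They converge together by Fubini's theorem. The integrals for (a) are $\int_\Gamma H(g)\,dx/x$ and $\int_\Gamma H(g)\,dy/y$, where $g=x/y$.

If $g\to\infty$ along $\Gamma$, these converge together, because $dx/x-dy/y=dg/g$ and $\int_1^\infty H(g)\,dg/g<\infty$. Otherwise there are a constant $K$ and arbitrarily distant points $(x_0,y_0)\in\Gamma$ with $x_0\le Ky_0$. On the arcs $x_0<x<2x_0$ and $y_0/2<y<y_0$ we have $g\le2K$, so both integrals diverge. This proves Theorem \ref{thm1} for simple random walk.

The limit law in Corollary \ref{cor}(i) follows from Lemma \ref{max}, since $\P\{M(k)\le yk\}\to e^{-1/y}$. For the $\liminf$, apply Theorem \ref{thm2}(a) to an $F$ with $G(F(r))=m(r)/(\lambda\log_2m(r))+O(1)$. Then $H(g(r))=(\log_2r)^{-\lambda+o(1)}$, so the integral converges for $\lambda>1$ and diverges for $\lambda<1$.

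For Corollary \ref{cor}(ii), let $g_0(t)$ be the right side of \eqref{orders}. Define $f$ by $4(\log f(t))^2=g_0(t)\log t$, and let $F=f^{-1}$. Put $r=f(t)$, $s=\log r$ and $v=\frac12\log t$. For large $t$ we have $s\le v\le s^2$ and $ds/s\asymp dt/(t\log t)$. Direct integration shows that $\int^\infty H(g_0)\,ds/s$ diverges exactly when $\lambda\le1$. So it suffices to prove that
\begin{equation}\label{diff}
\int^\infty|H(g)-H(g_0)|\,\frac{ds}s<\infty,
\end{equation}
where $g=g(r)$ is the function of Theorem \ref{thm2}.

By the local limit theorem, $G(t)\sim c\log t$. Hence $q(u)=A(u)/u$ decreases to a positive limit. Lemma \ref{kernel}(i) gives
\[
g=g_0\,\frac{q(s)}{q(v)}\Big(1+O\Big(\frac{\log s}s\Big)\Big).
\]
Thus $g\ge g_0-1$ and $|g-g_0|\le Cg_0\Delta(s)$, where $\Delta(s)=q(s)-q(s^2)+(\log s)/s$. Since $g_0H(g_0)\le C/\log_2t\le C/\log s$, we obtain
\[
|H(g)-H(g_0)|\le Cg_0H(g_0)\Delta(s)\le \frac{C\Delta(s)}{\log s}.
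\]
The measure $ds/(s\log s)$ is invariant under $s\mapsto s^2$. So the integral of $q(s)-q(s^2)$ against it telescopes and is finite. This proves \eqref{diff}.

\subsection{Proof of Lemma \ref{kernel}}

For $j\ge0$, let $Q_j=\{\pi2^{-j-1}<|\theta|_\infty\le\pi2^{-j}\}$, and put
\[
\beta_j=\int_{Q_j}\frac{d\theta}{|\Psi|},\qquad
\beta_j'=\int_{Q_j}\frac{d\theta}{\Psi}=\int_{Q_j}\Re\frac1\Psi\,d\theta,\qquad
\Sigma_J=\sum_{j<J}\beta_j'.
\]
By \eqref{basic}, $0<\beta'_j\le\beta_j<\infty$. The following doubling inequality takes the place of moment and symmetry assumptions. We have
\[
\Psi(2\theta)=2\Psi(\theta)-\E\big(1-e^{i\theta\cdot S(1)}\big)^2,\qquad \E\big|1-e^{i\theta\cdot S(1)}\big|^2=2\Re\Psi(\theta).
\]
With $\kappa=\Re\Psi(\theta)/|\Psi(\theta)|\in(0,1]$, this gives $|\Psi(2\theta)|\le2(1+\kappa)|\Psi(\theta)|$. Hence, for $\theta\in Q_j$ with $j\ge1$,
\[
\frac4{|\Psi(2\theta)|}-\frac1{|\Psi(\theta)|}\ge\frac{1-\kappa}{(1+\kappa)|\Psi(\theta)|}\ge\frac12\Big(\frac1{|\Psi(\theta)|}-\Re\frac1{\Psi(\theta)}\Big).
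\]
Integrating over $Q_j$ yields $\beta_{j-1}-\beta_j\ge\frac12(\beta_j-\beta_j')$. Thus $\beta_j$ is nonincreasing, and
\begin{equation}\label{tele}
\sum_{j\ge J}(\beta_j-\beta'_j)\le2\beta_{J-1}\qquad(J\ge1).
\end{equation}

Since $\E L_t=\int(1-e^{-t\Psi})\Psi^{-1}d\theta\le2\sum\beta_j$, recurrence forces $\sum\beta_j=\infty$. Choose $j_0$ with $\sum_{j<j_0}\beta_j\ge3\beta_0$. By \eqref{tele}, for $J>j_0$,
\begin{equation}\label{conc}
\Sigma_J\ge\sum_{j<J}\beta_j-3\beta_0\ge(J-j_0)\beta_{J-1}\ge(J-j_0)\beta'_J .
\end{equation}
This implies that $\Sigma_J/(J-j_0)$ is nonincreasing. Define $A(J\log2)=\Sigma_{J+j_0}$ for $J\ge1$, and interpolate linearly. Then $A$ is nondecreasing and $A(u)/u$ is nonincreasing.

Let $u$ be large. Put $t=e^{2u}$, $J=\lfloor u/\log2\rfloor$, $\delta=\delta(u)$ and $\Omega=\bigcup_{j\ge J}Q_j$. By \eqref{conc},
\begin{equation}\label{small}
\beta_j\le CA(u)/u\quad\text{for }j\ge J/2,\qquad \Sigma_J=A(u)+O(A(u)/u).
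\end{equation}
We claim that
\begin{equation}\label{cut}
\int_\T\frac{|e^{-t\Psi}-\mathbf 1_\Omega|}{|\Psi|}\,d\theta\le C\delta .
\end{equation}
For $j<J$, the contribution of $Q_j$ is at most $\beta_j\exp(-c4^{J-j})$, by \eqref{basic}. The sum of these terms is at most $CA(u)/u+J\beta_0\exp(-c2^J)$. For $j\ge J$, use $|1-e^{-t\Psi}|\le\min(2,t|\Psi|)$. The contribution of $Q_j$ is then at most $\min(2\beta_J,4^{J+1-j})$. The sum of these terms is at most $C\beta_J\log u+C/u$. This proves \eqref{cut}.

From \eqref{cut} we get $\E L_t=\Sigma_J+O(\delta)$. With \eqref{slow} and \eqref{small}, this proves (i). Next,
\[
a(x)=\int_0^t\big(p_v(0)-p_v(x)\big)\,dv+\int_\T\frac{(1-e^{-i\theta\cdot x})e^{-t\Psi}}{\Psi}\,d\theta .
\]
So, uniformly in $x$,
\begin{equation}\label{decomp}
a(x)=A(u)-\int_0^tp_v(x)\,dv+W(x)+O(\delta),
\end{equation}
where $W(x)=\int_\Omega\Re\big[(1-e^{-i\theta\cdot x})/\Psi\big]\,d\theta$. If $|x|\le3e^u$, then
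\[
|W(x)|\le C|x|\sum_{j\ge J}2^{-j}\beta_j\le C\delta,
\]
which proves (ii). For every $x$, \eqref{tele} gives
\[
W(x)\ge-\sum_{j\ge J}(\beta_j-\beta_j')\ge-C\delta .
\]

To prove (iii), it remains to show that $\int_0^tp_v(x)\,dv\le C/u$ outside $Cu^7$ disks of radius $e^u$. The function $\int_0^1p_v(x)\,dv$ sums to $1$, so it exceeds $1/u$ at no more than $u$ points. For $0\le i\le J$, put
\[
\varphi_i(x)=\int_{4^i}^{4^{i+1}}p_v(x)\,dv,\qquad\text{so that}\qquad\sum_x\varphi_i(x)=3\cdot4^i .
\]
Fourier inversion and \eqref{basic} give $|p_v(x)-p_v(y)|\le C|x-y|v^{-3/2}$. Hence $\varphi_i$ is $C2^{-i}$-Lipschitz.

If $\varphi_i(x)>u^{-2}$, then $\varphi_i>u^{-2}/2$ at all lattice points within distance $cu^{-2}2^i$ of $x$. The sum of $\varphi_i$ over those points is at least $cu^{-6}4^i$. A maximal $2^i$-separated subset of $\{\varphi_i>u^{-2}\}$ therefore has at most $Cu^6$ points. So this set is covered by $Cu^6$ disks of radius $2^i\le e^u$. Outside all these disks and points,
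\[
\int_0^tp_v(x)\,dv\le\frac1u+\frac{J+1}{u^2}\le\frac Cu. \qquad\qed
\]

\subsection{Proof of Lemma \ref{cover}}\label{sec:cover}

Let $r$ be large, and put
\[
s=\log r,\qquad N=\big\lceil e^{\sqrt{s\log s}}\,\big\rceil,\qquad\eps=\frac{\log N}s,\qquad \bar L=\frac L{A(s)},\qquad\bar a=\frac a{A(s)} .
\]
Then $\eps^2s\ge\log s$ and $\eps\sim\sqrt{(\log s)/s}$. By Markov's inequality, it suffices to prove, for both signs, that
\begin{equation}\label{mgf}
\E\exp\big(\pm\eps\bar L(T_r^*)\big)\le\exp\big(\pm2\eps s+C\eps^2s\big).
\end{equation}

Let $V_0=\{x\in\Z^2:|x|\le r+1\}$ and $\mu(x,y)=\E^x\bar L(\zeta_y)$. Lemma \ref{kernel}(ii) gives $0\le\bar a(x)\le1+\eps$ for $|x|\le3r$. With Section 3 in mind, we use \eqref{green} only in the weaker form
\begin{equation}\label{weak}
\big|\mu(x,y)-\bar a(y-x)-\bar a(-y)+\bar a(-x)\big|\le\eps\qquad(x,y\in V_0).
\end{equation}
In particular $\mu\le3$ on $V_0\times V_0$. By the Markov property (Kac's moment formula), $\E^x\bar L(\zeta_y)^k\le k!\,3^k$. Hence
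\begin{equation}\label{kac}
\E^xe^{\lambda\bar L(\zeta_y)}\le1+\lambda\mu(x,y)+10\lambda^2\qquad(x,y\in V_0,\ |\lambda|\le2\eps).
\end{equation}

\medskip\noindent{\it The upper tail.}
Split $V_0$ into at most $2/\eps$ classes, on each of which $\bar a(-x)$ varies by at most $\eps$. If $x,y$ are in the same class, then $\mu(x,y)\le1+3\eps$, so
\[
\E^xe^{2\eps\bar L(\zeta_y)}\le \Lambda:=1+2\eps+46\eps^2 .
\]
Following Matthews \cite{M}, list one class in an independent uniformly random order $y_1,\dots,y_n$. Let $\sigma_i=\max_{j\le i}\zeta_{y_j}$, and let $\nu$ be the number of $i\ge2$ with $\zeta_{y_i}>\sigma_{i-1}$. Given the order, the event $\{\zeta_{y_i}>\sigma_{i-1}\}$ is determined at time $\sigma_{i-1}$. The strong Markov property at $\sigma_{n-1},\dots,\sigma_1$ gives
\[
\E\big[e^{2\eps\bar L(\sigma_n)}\Lambda^{-\nu}\big]\le\E e^{2\eps\bar L(\sigma_1)}\le2 .
\]
On the other hand, the events counted by $\nu$ are the records of a uniform permutation. They are independent with probabilities $1/i$, so $\E\Lambda^\nu\le n^{\Lambda-1}$. Since $n\le Cr^2$, the Cauchy--Schwarz inequality gives
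\[
\E e^{\eps\bar L(\sigma_n)}\le(2n^{\Lambda-1})^{1/2}\le\exp(2\eps s+C\eps^2s).
\]
Now $T_r^*\le\max_{y\in V_0}\zeta_y$, and $2/\eps\le e^{\eps^2s}$. Summing over the classes proves \eqref{mgf} with the plus sign.

\medskip\noindent{\it The lower tail.}
We first construct a subset of $D_r$ with the structure of a tree. For $1\le k\le1/\eps$, let
\[
\mathcal E_k=\{x\in\Z^2:\min(\bar a(x),\bar a(-x))<(k-1)\eps\}.
\]
At $u=k\eps s=\log N^k$, monotonicity of $A(u)/u$ gives
\[
A(u)-C\delta(u)\ge\frac{A(s)}s\,(u-C\log s)\ge A(s)(k-1)\eps .
\]
By Lemma \ref{kernel}(iii), the symmetric set $\mathcal E_k$ is therefore covered by $Cs^7$ disks of radius $N^k$.

Call $d\in\Z^2$ forbidden at level $k$ if $N^kd$ is within distance $2N^k$ of $\mathcal E_k$. At most $Cs^7$ vectors are forbidden. We can thus choose greedily a set $\mathcal D_k\subset\{0,\dots,N-1\}^2$ that contains $0$, has $B=\lceil N^2/s^8\rceil$ elements, and has no forbidden nonzero difference. Put $k_1=\lfloor1/\eps\rfloor-2$, fix $d^*\in\mathcal D_{k_1}\setminus\{0\}$, and define
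\[
V=\Big\{N^{k_1}d^*+\sum_{k=18}^{k_1-1}N^kd_k:\ d_k\in\mathcal D_k\Big\}\subset D_r .
\]
Read the digits from the highest to the lowest. This identifies $V$ with the leaves of the rooted $B$-ary tree of depth $K=k_1-18$. Let $j(x,y)$ be the height, above the leaves, of the last common ancestor of $x$ and $y$.

If $x\ne y$, their highest differing digit has index $k=17+j(x,y)$. The lower digits contribute a vector of length at most $2N^k$ to $y-x$. Hence $y-x\notin\mathcal E_k$, and $\bar a(y-x)\ge(j(x,y)+16)\eps$. Likewise $y\notin\mathcal E_{k_1}$, so $\bar a(-y)\ge1-4\eps$. By \eqref{weak}, $\mu(x,y)\ge(j(x,y)+10)\eps$.

Put $Y_x=e^{-\eps\bar L(\zeta_x)}$, and let $\F_t$ be the filtration of $X$. By \eqref{kac},
\begin{equation}\label{hyp}
\E[Y_y\mid\F_{\zeta_x}]\le\big(1-\eps^2j(x,y)\big)Y_x\quad\text{on }\{\zeta_x<\zeta_y\}.
\end{equation}
Let $x^*$ be the last point of $V$ to be hit. We will deduce from \eqref{hyp} that
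\begin{equation}\label{treebound}
\E Y_{x^*}\le2(B/s^4)^{-\eps^2K^2}+2e^{-s^2}.
\end{equation}
We have $\zeta_{x^*}\le T_r^*$, $\eps K\ge1-21\eps$ and $\log(B/s^4)\ge2\eps s-12\log s$. So \eqref{treebound} gives \eqref{mgf} with the minus sign.

To prove \eqref{treebound}, consider an auxiliary walk on the tree that crosses each edge at rate $1/\eps$. Kill it at rate $\eps$ while it is at the root $o$. Let $p$ be the probability that, started at $o$, it visits every leaf before it is killed. The next two lemmas complete the proof.

\begin{lemma}
$p\le(B/s^4)^{-\eps^2K^2}+e^{-s^2}$.
\end{lemma}

\begin{proof}
Put $\gamma^2=\log(B/s^4)$. Run the tree walk without killing until it has spent time $\eps K^2\gamma^2$ at the root. The killed walk survives this long with probability $e^{-\eps^2K^2\gamma^2}$. So it suffices to show that some leaf is still unvisited, except with probability $e^{-s^2}$.

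Let $\eps\alpha_v^2$ be the time spent at $v$, where $\alpha_v\ge0$. Then $\alpha_o=K\gamma$. Generate the jumps along each directed edge by an independent Poisson process, run in the local time of its initial vertex. Every jump from a vertex to a child is matched by one jump back. It follows that $(\alpha_v)$ is a branching Markov chain. Given $\alpha_v=\alpha$, the values $\alpha_w^2$ at the children of $v$ are independent. Each is a sum of a Poisson$(\alpha^2)$ number of independent mean one exponentials.

Let $\alpha'=(\alpha-\gamma)^+$, and let $\Pi,\Pi'$ be independent Poisson variables with means $\alpha^2$ and $\alpha'^2$. Then
\begin{align*}
\P\{\alpha_w\le\alpha'\mid\alpha_v=\alpha\}&=\P\{\Pi\le\Pi'\}\ \ge\ \P\{\Pi=\Pi'\}\\
&=e^{-(\alpha-\alpha')^2}\sum_{i\ge0}\Big(e^{-\alpha\alpha'}\frac{(\alpha\alpha')^i}{i!}\Big)^2\ \ge\ \frac{e^{-\gamma^2}}{4(1+2\alpha\alpha')} .
\end{align*}
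The last step is the Cauchy--Schwarz inequality over $i\le2\alpha\alpha'$, a range that carries at least half of the Poisson$(\alpha\alpha')$ distribution.

If $\alpha\le K\gamma$, then $\alpha\alpha'\le2s/\eps\le2s^{3/2}$, so this probability is at least $cs^{5/2}/B$. Thus some child has $\alpha_w\le\alpha'$, except with probability $\exp(-cs^{5/2})$. Descending $K$ times, we reach a leaf with $\alpha_w=0$, except with probability $K\exp(-cs^{5/2})\le e^{-s^2}$.
\end{proof}

\begin{lemma}
$\E Y_{x^*}\le2p$.
\end{lemma}

\begin{proof}
For nonempty $U\subset V$, let $h(z,U)$ be the probability that the killed tree walk started at $z$ visits $U$. Write $h(z,y)$ when $U=\{y\}$. Without killing, the expected time spent at the root before hitting $y$ is $\eps j(x,y)$ from a leaf $x$, and $\eps K$ from the root. Hence
\begin{equation}\label{h}
h(x,y)\ge1-\eps^2j(x,y),\qquad h(o,y)\ge1-\eps^2K\ge\tfrac12 .
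\end{equation}

Let $\QQ_y$ be the range of the killed walk started at $y$ and conditioned not to return to $y$. For $y\in U$, put $w_U(y)=\P\{\QQ_y\cap U=\{y\}\}$. Decomposing at the last visit to $U$ gives
\[
h(z,U)=\sum_{y\in U}h(z,y)\,w_U(y),
\]
and this equals $1$ if $z\in U$.

Let $x(U)$ be the first point of $U$ hit by $X$. Apply the last identity at $z=o$ and at $z=x(U)$, and use $h(y,y)=1$. This gives
\begin{align}\label{oneU}
2h(o,U)-\E Y_{x(U)}={}&\sum_{y\in U}w_U(y)\big(2h(o,y)-\E Y_y\big)\\
&-\sum_{\substack{x,y\in U\\x\ne y}}w_U(y)\,\E\big[h(x,y)Y_x-Y_y;\ x(U)=x\big].\notag
\end{align}
Multiply by $(-1)^{|U|+1}$ and sum over all nonempty $U\subset V$. By inclusion--exclusion, the left side becomes $2p-\E Y_{x^*}$.

For the right side, inclusion--exclusion applied to $\QQ_y$ gives
\[
\sum_{U\ni y}(-1)^{|U|+1}w_U(y)=\P\{V\subset\QQ_y\}=:\pi_y .
\]
Similarly, for $V'\subset V\setminus\{x,y\}$,
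\[
\sum_{U'\subset V'}(-1)^{|U'|}w_{U'\cup\{x,y\}}(y)=\P\{V'\subset\QQ_y,\ x\notin\QQ_y\}=:\pi_{x,y}(V').
\]
Let $V_x=\{z\in V:\zeta_z>\zeta_x\}$. For $x\in U$, we have $x(U)=x$ exactly when $U\setminus\{x\}\subset V_x$. Therefore \eqref{oneU} sums to
\begin{align*}
2p-\E Y_{x^*}={}&\sum_{y}\pi_y\big(2h(o,y)-\E Y_y\big)\\
&+\sum_{x\ne y}\E\Big[\pi_{x,y}(V_x\setminus\{y\})\big(h(x,y)Y_x-Y_y\big);\ \zeta_x<\zeta_y\Big].
\end{align*}
The first sum is nonnegative by \eqref{h}, since $Y_y\le1$. In the second, $\pi_{x,y}(V_x\setminus\{y\})$ is nonnegative and $\F_{\zeta_x}$-measurable. So every term is nonnegative by \eqref{hyp} and \eqref{h}.
\end{proof}

\section{Asymptotic results for the Wiener sausage}

We now verify the inputs of Section 2 for Brownian motion. Take $X=\BB$, $T_r^*=T_r$ and $G(t)=1+\frac12\log^+t$, and set
\[
a(x)=\log^+|x|,\qquad A(u)=u,\qquad m(r)=2(\log r)^2 .
\]
Lemma \ref{kernel} is then immediate, with the single exceptional disk $D(0,e^u)$.

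Let $L$ be the local time of $\BB$ on the unit circle, normalized through Tanaka's formula so that $\log^+|\BB_t|-L_t$ is a martingale. By rotational invariance, the inverse of $L$ is a subordinator after the almost surely finite delay $\tau_0$. For a starting point $z$ on the unit circle,
\[
\E^zL_t=\E^z\log^+|\BB_t|=G(t)+O(1).
\]
The first bound in \eqref{slow} also holds. These are the only facts, besides Lemma \ref{cover}, that were used in the proof of Lemma \ref{max}. It remains to prove Lemma \ref{cover}, for which we need an analogue of \eqref{green}.

\begin{lemma}\label{BM}
Let $\varrho\in\{1/4,1\}$, and let $\zeta_y$ be the hitting time of the closed disk of radius $\varrho$ about $y$. Uniformly in $x,y\in\Z^2$ and $|z-x|\le1$,
\[
\E^zL(\zeta_y)=a(y-x)+a(-y)-a(-x)+O(1).
\]
\end{lemma}

\begin{proof}
If $|z-y|\le\varrho$, both sides are $O(1)$. Otherwise, the process
\[
\log|\BB_t-y|-\log^+|\BB_t|+L_t
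\]
is a local martingale up to time $\zeta_y$. The function $\log|w-y|-\log^+|w|$ is bounded on $\{|w-y|\ge\varrho\}$. Optional stopping, with bounded and monotone convergence, gives
\[
\E^zL(\zeta_y)=\log\frac{|z-y|}\varrho-\log^+|z|+\E^z\log^+|\BB_{\zeta_y}| .
\]
The claim follows because $\log^+|\cdot|$ is Lipschitz.
\end{proof}

After division by $A(s)=s$, the error in Lemma \ref{BM} is smaller than $\eps$. Hence \eqref{weak} holds for every starting point within distance $1$ of $x$. Taking $x=0$ covers the support of $L$, so Kac's formula gives \eqref{kac} for all these starting points.

For the upper tail in Section \ref{sec:cover}, take $\varrho=1/4$. Every point of $D(0,r)$ is within $\sqrt2/2$ of $V_0$, and $\sqrt2/2+1/4<1$. Thus $T_r\le\max_{y\in V_0}\zeta_y$. For the lower tail, take $\varrho=1$. Then $T_r\ge\max_{y\in V}\zeta_y$. In each case the target disks are disjoint, so their hitting times are distinct, and at time $\zeta_x$ the process is within distance $1$ of $x$. The proof of Lemma \ref{cover} therefore applies without change, and almost surely
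\[
L(T_r)=2(\log r)^2\Big(1+O\big(\sqrt{\log_2r/\log r}\,\big)\Big).
\]
Lemma \ref{max} and Sections \ref{sec:a}--\ref{sec:cor} now give Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor} for the Wiener sausage.

\end{document}
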